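\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{procedure}{Procedure}[section]

\title{Minimax Optimal Family-wise Error Control for Neuroimaging with Residual Null Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joint testing procedures in neuroimaging estimate the null distribution of the largest of $V$ test statistics from $n$ subjects, where $V$ is far greater than $n$. It has been unclear why this is possible and how large $V$ may be. We answer both questions for the normal linear model with arbitrary spatial covariance. We study a procedure that uses orthogonal residual contrasts as null images. It needs no resampling, costs one model fit, and strongly controls the family-wise error rate (FWER) for every $n$ and $V$. We prove that the adjusted \emph{p}-value it assigns to a threshold $t$, on the scale of a partial correlation, is within order $t+n^{-1/2}$ of the value computed from the true covariance. This bound involves neither $V$ nor the covariance. The procedure therefore acts as an oracle test whose level differs from the nominal one by order $\sqrt{\log V/n}$, and we show that no method attains a better rate. Thus the oracle threshold can be learned, uniformly over covariances, if and only if $\log V=o(n)$. By comparison, the FWER of the parametric bootstrap can tend to one once $\log V$ grows faster than $\sqrt n$.

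\smallskip\noindent
Hypothesis testing; FWE control; Minimax rate; Neuroimaging
\end{abstract}

\section{Introduction}

A typical magnetic resonance imaging study fits a linear model at each of $10^5$ or more voxels, using data from tens or hundreds of subjects. Findings are reported after controlling the family-wise error rate (FWER), the probability of making any false rejection. The voxels are strongly dependent, so marginal corrections lose power. Corrections from random field theory rest on spatial assumptions that often fail (Eklund et al., 2016). For these reasons many analyses use joint testing procedures, which estimate the null distribution of the maximum statistic from the data (Westfall and Young, 1993; Winkler et al., 2014).

Vandekar et al.\ (2017) proposed a parametric bootstrap joint (PBJ) procedure as a fast alternative to permutation. It simulates Gaussian images from the sample correlation matrix of the residuals. They proved its validity when the number of tests $V$ is fixed and the sample size $n$ grows. In their simulations it often worked with $V$ much larger than $n$, and they pointed out that this is hard to explain. The sample correlation matrix has rank below $n$, so the simulated images occupy a small subspace of $\R^V$. How can they reproduce the distribution of the maximum, and when must any such method fail?

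Later work gives part of the answer. Chernozhukov et al.\ (2013, 2022) proved that the bootstrap for maxima is consistent when $\log^7V$, and then $\log^5V$, is small relative to $n$. Rates near $n^{-1/2}$ are now available for general covariance matrices (Chernozhukov et al., 2026; Lopes and Masini, 2026). For bounded data, the optimal error of Gaussian approximation is $(\log V)^{3/2}/\sqrt n$. These results allow nonnormal errors, but they confine $\log V$ to a fractional power of $n$. Meinshausen et al.\ (2011) showed that the permutation threshold matches that of an oracle under block dependence and sparsity. Arlot et al.\ (2010) obtained valid resampling thresholds for normal data in any dimension, for statistics that are not studentized at each location. To our knowledge, the best possible accuracy has not been determined even in the normal model.

Here, we determine it. We consider a residual null image (RNI) procedure that forms null statistics directly from the residuals of the fitted model. It controls the FWER in finite samples and runs in the time needed to fit the model once. Our main theorem shows that its accuracy is governed by a single number, the partial correlation that a voxel must exceed to be declared significant. That number is at most of order $\sqrt{\log V/n}$, and a matching lower bound shows that this rate is optimal. The proof never compares the sample covariance with the true one. It rests on a geometric inequality: given the variance estimates, the probability of the acceptance region is a Lipschitz function of the underlying noise, with a constant that is free of the dimension.

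In Section \ref{sec:overview} we give the model and review joint testing procedures. In Section \ref{sec:rni} we present the RNI procedure, its error control and accuracy, and the lower bounds. Section \ref{sec:discussion} discusses the scope of the results. All proofs are in the Supplement.

\section{Overview of Multiple Testing Procedures}
\label{sec:overview}

We assume that the data $Y_v\in\R^n$ at locations $v=1,\ldots,V$ follow
\begin{equation}\label{eq:model}
Y_v=X_0\gamma_v+X_1\beta_v+\epsilon_v .
\end{equation}
The fixed design $X=[X_0,X_1]$ has full column rank $m$, and $X_1$ holds the $k$ variables being tested. The rows of $[\epsilon_1,\ldots,\epsilon_V]$ are independent and normal, with mean zero, positive variances and a common covariance matrix. Their correlation matrix $\Sigma$ is unknown and unrestricted, and may be singular. We write $\nu=n-m$ and assume $\nu>k$.

Let $Q$ be an $n\times\nu$ orthonormal basis of the orthogonal complement of the columns of $X$. Let $Q_1$ be an $n\times k$ orthonormal basis of the part of the column space of $X$ that is orthogonal to $X_0$. Both are chosen without reference to $Y$. Define
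\[
E_v=Q^TY_v=Q^T\epsilon_v,\qquad Z_v=Q_1^T\epsilon_v,\qquad
T_v=\frac{\|Q_1^TY_v\|}{\|E_v\|}.
\]
We reject $H_{0v}:\beta_v=0$ for large $T_v$. The usual F-statistic is $\nu T_v^2/k$. If $R_v$ is the partial correlation at location $v$, then $T_v=R_v/(1-R_v^2)^{1/2}$, so $T_v\approx R_v$ when either is small.

\begin{definition}
A procedure has \emph{strong control of the FWER} at level $\alpha$ if, for all values of the coefficients, the probability that it rejects at least one true hypothesis is at most $\alpha$.
\end{definition}

\subsection{The oracle procedure}

An analyst who knew $\Sigma$ would use the distribution of the maximum when all hypotheses are true.

\begin{definition}
Let $M=\max_v\|Z_v\|/\|E_v\|$. The \emph{oracle adjusted p-value} of a threshold $t$ is $p(t)=\P(M\ge t)$. The \emph{oracle critical value} $q_\alpha$ solves $p(q_\alpha)=\alpha$.
\end{definition}

The function $p$ is continuous and strictly decreasing, and it depends only on $\Sigma$, $k$ and $\nu$. We measure the size of the search region by its Gaussian width,
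\begin{equation}\label{eq:width}
w=\E\max_v|\xi_v|\le\sqrt{2\log(2V)},\qquad \xi\sim\mathcal N(0,\Sigma).
\end{equation}

\subsection{Joint testing procedures}

Joint procedures replace $p$ by an estimate. Permutation procedures refit the model to permuted residuals of the reduced model. With $B$ permutations a direct implementation requires $B$ model fits, although the fast Fourier transform can lower this cost (Droz, 2018). With nuisance covariates they are in general only approximate.

Under normality, the orthogonal residual contrasts of the reduced model may be permuted or rotated to give an exact test (Huh and Jhun, 2001; Langsrud, 2005). Koning and Hemerik (2024) showed that a small set of orthogonal transformations can be sufficient. These methods build the reference distribution from data that contain the effect being tested.

The PBJ procedure uses only the residuals of the full model, as does the estimator of Taylor and Worsley (2007) for the geometry of smooth fields. It transforms each F-statistic to have a $\chi^2_k$ null distribution. It then compares the result with
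\begin{equation}\label{eq:pbj}
\max_v\ \|S^TE_v\|^2/\|E_v\|^2,
\end{equation}
where $S$ is a $\nu\times k$ matrix of independent standard normal entries. This reference distribution is unaffected by true effects and serves for every test with $k$ degrees of freedom. The procedure below keeps both properties.

\section{Residual Null Images}
\label{sec:rni}

\subsection{The residual null image procedures}

Each block of $k$ residual contrasts has the same distribution as the numerator image $(Z_v)$. We therefore let each block act as the numerator in turn, and studentize it by the remaining contrasts.

\begin{procedure}[Residual null images]\label{proc:rni}
Let $J=\lfloor\nu/k\rfloor$.
\begin{enumerate}
\item Split the first $Jk$ entries of each $E_v$ into consecutive blocks $E_v^{(1)},\ldots,E_v^{(J)}\in\R^k$.
\item For $j=1,\ldots,J$ compute the null image and its maximum,
\[
T_v^{(j)}=\frac{\|E_v^{(j)}\|}{(\|E_v\|^2-\|E_v^{(j)}\|^2)^{1/2}},\qquad M_j=\max_vT_v^{(j)}.
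\]
\item Put $\hat p(t)=(1+\#\{j:M_j\ge t\})/(J+1)$. The single-step adjusted \emph{p}-value at location $v$ is $\hat p(T_v)$.
\end{enumerate}
\end{procedure}

The single-step procedure rejects where $\hat p(T_v)\le\alpha$. This is the same as $T_v>\hat q$, where
\[
\hat q=\inf\{t>0:\hat p(t)\le\alpha\},\qquad\inf\emptyset=\infty.
\]
For a set $A$ of locations, put
\[
\hat p_A=\frac{1+\#\{j:\max_{v\in A}T_v^{(j)}\ge\max_{v\in A}T_v\}}{J+1}.
\]
The step-down procedure starts with $A=\{1,\ldots,V\}$. While $\hat p_A\le\alpha$, it rejects the location in $A$ with the largest statistic and removes it from $A$.

A Householder factorization of $X$ gives all $E_v$ and $T_v$ in $O(nm^2+nmV)$ operations, and the null images take a further $O(nV)$. Apart from sorting, the whole procedure thus costs one model fit.

The values of $\hat p$ are multiples of $1/(J+1)$ and depend on the basis $Q$. Averaging over the basis removes the discreteness and this dependence.

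\begin{procedure}[Averaged version]\label{proc:avg}
Draw $S$ as in \eqref{eq:pbj} and put $U=S(S^TS)^{-1/2}$. Let
\[
M^*=\max_v\frac{\|U^TE_v\|}{(\|E_v\|^2-\|U^TE_v\|^2)^{1/2}},
\qquad
\hat p(t)=\frac{1+J\,\P(M^*\ge t\mid Y)}{J+1}.
\]
Define $\hat q$ and the single-step procedure as before.
\end{procedure}

This $\hat p$ is the conditional mean of the one in Procedure \ref{proc:rni} when $Q$ is a uniformly random basis. Procedure \ref{proc:avg} is close in form to the PBJ. It orthonormalizes the multipliers and studentizes the simulated statistics.

\subsection{Finite sample control of the FWER}

\begin{theorem}\label{thm:valid}
Assume model \eqref{eq:model}. The following hold for all $n$, $V$, $\Sigma$ and $\alpha$.
\begin{enumerate}
\item The single-step and step-down forms of Procedure \ref{proc:rni} have strong control of the FWER at level $\alpha$. With probability at least $1-\alpha$, the regions
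\[
\{b\in\R^k:\|Q_1^T(Y_v-X_1b)\|\le\hat q\,\|E_v\|\}
\]
contain $\beta_v$ for all $v$.
\item Let $\phi$ be a coordinatewise nondecreasing function of the image at a fixed set of true null locations. Then $[1+\#\{j:\phi(T^{(j)})\ge\phi(T)\}]/(J+1)$ is a valid p-value.
\item Procedure \ref{proc:avg} has strong control of the FWER at level $2\alpha$.
\end{enumerate}
\end{theorem}

Part 2 covers the maximum cluster extent and the maximum cluster mass. The proof is a short variation on the exchangeability argument of Huh and Jhun (2001). Validity alone does not show that a procedure has learned anything about the dependence, since Bonferroni's procedure is also valid. The next results address that question.

\subsection{Accuracy of the estimated null distribution}

From here on, $C$ denotes an absolute constant whose value may change between appearances.

\begin{theorem}[Dimension-free accuracy]\label{thm:main}
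Assume model \eqref{eq:model}, and let $\hat p$ come from Procedure \ref{proc:rni} or \ref{proc:avg}. For all $n$, $V$, $\Sigma$ and $t>0$,
\[
\E\{\hat p(t)-p(t)\}^2\le C\,k\,(t^2+1/\nu).
\]
\end{theorem}

Neither the number of tests nor the rank of $\Sigma$ appears in this bound. If the partial correlation needed for significance is small, then the residuals determine the relevant part of the null distribution. This holds even when they determine almost nothing else about $\Sigma$.

To translate the bound into a statement about power, define $\hat\alpha=p(\hat q)$. Whatever the true effects are, the single-step procedure almost surely rejects the same locations as the oracle does at level $\hat\alpha$.

\begin{theorem}[Equivalence to the oracle]\label{thm:oracle}
Assume model \eqref{eq:model}, let $0<\alpha<1$, and put
\[
\delta=\sqrt{k/\nu}\,\Big(w+\sqrt k+\sqrt{\log(2/\alpha)}\Big).
\]
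For Procedure \ref{proc:rni} or \ref{proc:avg},
\[
\E|\hat\alpha-\alpha|\le C\delta
\qquad\text{and}\qquad
\P\big(\text{exactly one of }M>\hat q,\ M>q_\alpha\text{ holds}\big)\le C\delta .
\]
\end{theorem}

When all hypotheses are true, the FWER of Procedure \ref{proc:rni} therefore lies between $\alpha-C\delta$ and $\alpha$. The FWER of Procedure \ref{proc:avg} is never more than $\alpha+C\delta$. For fixed $k$ and $\alpha$, \eqref{eq:width} gives $\delta=O(\sqrt{\log(2V)/\nu})$. If the Gaussian width is bounded, as it is for a continuous field sampled on ever finer grids, the rate is $\nu^{-1/2}$.

These bounds are on the probability scale. This is much stronger than $\hat q/q_\alpha\to1$, because a relative error of order $1/\log V$ in the threshold can change the FWER by a constant factor.

\subsection{Limits on the number of tests}

No method improves on this rate. We write $p_\Sigma$ to show the dependence of $p$ on $\Sigma$.

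\begin{theorem}[Minimax rate]\label{thm:lower}
Fix $k$ and $0<\alpha<1$. There are positive constants $c_1,c_2,n_0,V_0$, depending only on $k$ and $\alpha$, such that for $n\ge n_0$, $V\ge V_0$ and $m\le n/2$,
\[
c_1\min\Big\{1,\sqrt{\tfrac{\log V}{n}}\Big\}\le
\inf_{\tilde q}\ \sup\ \E\,|p_\Sigma(\tilde q)-\alpha|
\le c_2\min\Big\{1,\sqrt{\tfrac{\log V}{n}}\Big\}.
\]
The infimum is over all possibly randomized functions $\tilde q$ of the data, and the supremum is over all parameters of model \eqref{eq:model}. Procedures \ref{proc:rni} and \ref{proc:avg} attain the upper bound.
\end{theorem}

The oracle critical value can thus be estimated consistently, on the probability scale and uniformly in $\Sigma$, if and only if $\log V=o(n)$. The proof of the lower bound uses only equally correlated locations and exact copies of them. Restricting the dependence to this simple form would therefore not help.

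The PBJ does not reach this limit.

\begin{proposition}\label{prop:pbj}
Let $k=1$ and $\Sigma=I$, let all hypotheses be true, and fix $\alpha$. If $\nu\to\infty$ and $\log V/\sqrt\nu\to\infty$, then the FWER of the PBJ procedure based on the exact conditional distribution of \eqref{eq:pbj} tends to one.
\end{proposition}

The reason is that \eqref{eq:pbj} is bounded by $\|S\|^2$, so its tail is too light for the largest of very many $\chi^2_1$ statistics. Studentized null images have the same kind of tail as the observed image.

\section{Discussion}
\label{sec:discussion}

We have shown that $n$ residual images suffice to calibrate the maximum of $e^{o(n)}$ arbitrarily dependent F-statistics, and that no method can do so uniformly beyond that range. The rank deficiency of the sample covariance is not the obstacle. The residual images are already independent draws from the correct numerator distribution. The only difficulty is that they share their variance estimates. Lemma \ref{lem:lip} shows that the effect of this sharing is at most proportional to the threshold.

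The finite sample results require normal errors, and they should not be assumed to hold for skewed or heavy-tailed data. For fixed $V$, Procedure \ref{proc:avg} is asymptotically equivalent to the PBJ because $S^TS/\nu\to I$, so it shares the large sample robustness of that procedure. We make no such claim for Procedure \ref{proc:rni} with an arbitrary basis.

There are other limitations. Procedure \ref{proc:rni} cannot reject unless $J+1\ge1/\alpha$. Our accuracy results concern the single-step maximum; for cluster statistics we prove validity only. We have not optimized the constants or the dependence on $k$, and we report no simulations.

\pagebreak
\begin{center}
\textbf{\large Supplementary material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary proofs}

Rescaling a location changes none of the statistics, so we take all variances to be one. The $k+\nu$ rows of the array with columns $(Z_v,E_v)$ are then independent $\mathcal N(0,\Sigma)$ vectors.

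\subsection{Error control}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
Put $E_v^{(0)}=Z_v$ and $N_v=\|Z_v\|^2+\|E_v\|^2$, and define
\[
\tilde T_v^{(j)}=\frac{\|E_v^{(j)}\|}{(N_v-\|E_v^{(j)}\|^2)^{1/2}},\qquad j=0,\ldots,J.
\]
Permuting the $J+1$ blocks of rows preserves the distribution of the array and fixes every $N_v$. The images $\tilde T^{(0)},\ldots,\tilde T^{(J)}$ are therefore exchangeable. Moreover, $\tilde T_v^{(0)}=T_v$ at true null locations, and $\tilde T_v^{(j)}\le T_v^{(j)}$ everywhere for $j\ge1$. So the quantity in part 2 is at least
\[
\frac{\#\{0\le j\le J:\phi(\tilde T^{(j)})\ge\phi(\tilde T^{(0)})\}}{J+1}.
\]
By exchangeability this is at most $\alpha$ with probability at most $\alpha$. This proves part 2.

Let $A_0$ be the set of true null locations. At the first false rejection of the step-down procedure, the current set $A$ contains $A_0$ and $\max_AT_v=\max_{A_0}T_v$. Hence $\hat p_{A_0}\le\hat p_A\le\alpha$. A false rejection by the single-step procedure also implies $\hat p_{A_0}\le\alpha$. By part 2 this event has probability at most $\alpha$. Applying the result to the errors themselves gives $\P(M>\hat q)\le\alpha$, which is the coverage statement.

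Part 3 is the averaging bound of R\"uschendorf (1982). For each basis, the value $P=\hat p(M)$ from Procedure \ref{proc:rni} is a valid \emph{p}-value, so $\E(2\alpha-P)_+\le2\alpha^2$. By Jensen's inequality the same bound holds for its average $\bar P$ over bases. Thus $\P(\bar P\le\alpha)\le2\alpha$. Any false rejection implies $\bar P\le\alpha$.
\end{proof}

\subsection{Three Gaussian lemmas}

Choose unit vectors $a_v\in\R^V$ with $a_u^Ta_v=\Sigma_{uv}$. Locations with $a_u=\pm a_v$ have identical null statistics, so we keep only one of each such group. Let $H$ and $G$ be independent matrices with independent standard normal entries, of sizes $k\times V$ and $d\times V$. Define
\[
\Psi_t(G)=\P\big(\|Ha_v\|\le t\|Ga_v\|\text{ for all }v\mid G\big),\qquad F_d(t)=\E\Psi_t(G).
\]
Then $p(t)=1-F_\nu(t)$. Distances between matrices are taken in the Frobenius norm $\|\cdot\|_F$.

We use the following standard facts. If $f$ is a $\lambda$-Lipschitz function of a standard normal vector and $x\ge0$, then
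\begin{equation}\label{eq:conc}
\Var f\le\lambda^2,\qquad
\P(f\ge\E f+x)\le e^{-x^2/(2\lambda^2)},\qquad
\P(f\le x)\ge\Phi\big(\Phi^{-1}\{\P(f\le0)\}+x/\lambda\big),
\end{equation}
where $\Phi$ is the standard normal distribution function. These are the Gaussian Poincar\'e, concentration and isoperimetric inequalities (Boucheron et al., 2013). The inequalities of Gordon (1988) give
\begin{equation}\label{eq:gordon}
\sqrt{d-1}-w\le\E\min_v\|Ga_v\|\le\E\max_v\|Ga_v\|\le\sqrt d+w .
\end{equation}
The minimum and the maximum are both $1$-Lipschitz in $G$. By Chebyshev's inequality,
\begin{equation}\label{eq:min}
\P\Big(\min_v\|Ga_v\|<\sqrt d/2\Big)\le18/d\qquad\text{if }d\ge64\text{ and }w\le\sqrt d/4 .
\end{equation}

The first lemma is the main step. It combines the projection method that Ball (1993) used for Gaussian surface area with a random direction adapted to the perturbation. A matrix-weighted surface bound is also used, for a different purpose, by Gao and Zhang (2026).

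\begin{lemma}\label{lem:lip}
For every $d$, $V$ and $\Sigma$, the function $\Psi_t$ is $t\sqrt k$-Lipschitz. In particular, $\Var\Psi_t(G)\le kt^2$.
\end{lemma}

\begin{proof}
For $s\in(0,\infty)^V$, let
\[
K_s=\{h\in\R^{k\times V}:\|ha_v\|\le s_v\text{ for all }v\},\qquad g(s)=\P(H\in K_s).
\]
The set $K_s$ is convex. Let $D_v$ be the part of its boundary on which $\|ha_v\|=s_v$. There the outer unit normal is $\mathbf n=\theta a_v^T$, with $\theta=ha_v/s_v$. Let $\varphi$ be the density of $H$ and let $\sigma$ be surface measure. The function $h\mapsto\|ha_v\|$ has a gradient of norm one, so the coarea formula gives
\[
\mu_v(s):=\int_{D_v}\varphi\,d\sigma=\frac{\partial g}{\partial s_v}(s).
\]
Given $Ha_v$, each $Ha_u$ with $u\ne v$ is a nondegenerate normal vector. It follows that $\mu_v$ is continuous in $s$ and that distinct $D_v$ overlap in sets of surface measure zero.

Fix a matrix $\Theta$ with $\|\Theta\|_F=1$, and project the boundary of $K_s$ onto $\Theta^\perp$. The Jacobian of this projection is $|\langle\Theta,\mathbf n\rangle|$. By convexity, a line parallel to $\Theta$ crosses the boundary transversally at most twice. The one-dimensional normal density is at most $(2\pi)^{-1/2}$. Integrating over $\Theta^\perp$ and then rescaling gives, for every $\Theta$,
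\begin{equation}\label{eq:proj}
\sum_v\int_{D_v}|\langle\Theta,\mathbf n\rangle|\,\varphi\,d\sigma\le\sqrt{2/\pi}\,\|\Theta\|_F .
\end{equation}

Now let $\Gamma$ be any $d\times V$ matrix. Take $\Theta=\Xi\Gamma$, where $\Xi$ is a $k\times d$ standard normal matrix. On $D_v$,
\[
\langle\Theta,\mathbf n\rangle=\theta^T\Xi\Gamma a_v\sim\mathcal N(0,\|\Gamma a_v\|^2),
\]
so its mean absolute value is $\sqrt{2/\pi}\,\|\Gamma a_v\|$. Also $\E\|\Theta\|_F\le\sqrt k\,\|\Gamma\|_F$. Taking expectations in \eqref{eq:proj} yields
\begin{equation}\label{eq:key}
\sum_v\mu_v(s)\,\|\Gamma a_v\|\le\sqrt k\,\|\Gamma\|_F\qquad\text{for every }s .
\end{equation}

Put $s_v=t\|Ga_v\|$ and $b_v=t\|\Gamma a_v\|$, and suppose first that all $s_v$ are positive. The triangle inequality, the monotonicity of $g$ and \eqref{eq:key} give
\[
\Psi_t(G+\Gamma)-\Psi_t(G)\le g(s+b)-g(s)
=\int_0^1\sum_vb_v\,\mu_v(s+\tau b)\,d\tau\le t\sqrt k\,\|\Gamma\|_F .
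\]
Since $g$ is continuous on $[0,\infty)^V$, this holds for all $G$ and $\Gamma$. Exchanging the roles of $G$ and $G+\Gamma$ proves the Lipschitz bound. The variance bound follows from \eqref{eq:conc}.
\end{proof}

The next lemma adapts the anti-concentration arguments of Nazarov (2003) and Chernozhukov et al.\ (2015) to chi variables.

\begin{lemma}\label{lem:anti}
Let $s_1,\ldots,s_V\ge0$ and $D=\max_v(\|Ha_v\|-s_v)$. For all $r>0$,
\[
\P(0<D\le r)\le r\,(\max_vs_v+2).
\]
\end{lemma}

\begin{proof}
We may assume $r\le1$. Let $v^*$ be the smallest index that attains $D$. Fix $v$ and write $H=\rho\,\theta a_v^T+H'$, where $\rho=\|Ha_v\|$, $\theta=Ha_v/\rho$ and $H'a_v=0$. Then $\rho$ is a $\chi_k$ variable independent of $(\theta,H')$.

As $\rho$ increases, $\|Ha_v\|$ increases at rate one, and every other $\|Ha_u\|$ changes at rate at most one. Given $(\theta,H')$, the event $\{v^*=v,\ D>0\}$ is therefore either empty or a half-line in $\rho$ with endpoint $\rho_0\ge s_v$. On this event $D=\rho-s_v$.

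The density $f$ of $\rho$ satisfies
\[
\frac{\P(\rho>x)}{f(x)}=\int_0^\infty(1+y/x)^{k-1}e^{-xy-y^2/2}\,dy\ge\frac1{x+1},
\]
by the usual lower bound on the normal Mills ratio. Hence
\[
\P(\rho_0<\rho\le s_v+r\mid\theta,H')\le r(s_v+2)\,\P(\rho>\rho_0\mid\theta,H').
\]
Taking expectations gives $\P(v^*=v,\ 0<D\le r)\le r(s_v+2)\P(v^*=v)$. Summing over $v$ completes the proof.
\end{proof}

The third lemma bounds the effect of adding $k$ rows to the denominators.

\begin{lemma}\label{lem:rows}
For $d\ge k$ and all $V$, $\Sigma$ and $t>0$,
\[
0\le\Delta_d:=F_{d+k}(t)-F_d(t)\le Ck(t^2+1/d).
\]
\end{lemma}

\begin{proof}
The lower bound is clear. For the upper bound we may assume $t\le1/10$ and $d\ge64$, since otherwise it holds for a large enough $C$. Let $G'$ hold the $k$ additional rows.

Suppose first that $w\le\sqrt d/4$. Put $s_v=t\|Ga_v\|$, and let $D$ and $v^*$ be as in Lemma \ref{lem:anti}. Then $\Delta_d$ is the probability that $D>0$ and
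\[
\|Ha_v\|\le t(\|Ga_v\|^2+\|G'a_v\|^2)^{1/2}\quad\text{for all }v.
\]
If also $\min_v\|Ga_v\|\ge\sqrt d/2$, then this inequality at $v^*$ implies
\[
0<D\le\frac{t\|G'a_{v^*}\|^2}{2\|Ga_{v^*}\|}\le\frac{t\,\|G'a_{v^*}\|^2}{\sqrt d}.
\]
The index $v^*$ is a function of $(H,G)$. So $\|G'a_{v^*}\|^2$ is a $\chi^2_k$ variable independent of $(H,G)$. Condition on it and on $G$, and apply Lemma \ref{lem:anti}. With \eqref{eq:gordon} and \eqref{eq:min} this gives
\[
\Delta_d\le\frac{18}d+\frac{tk}{\sqrt d}\big\{t(\sqrt d+w)+2\big\}\le Ck(t^2+1/d).
\]

Suppose next that $w>\sqrt d/4$. Let $G''$ be the matrix of all $d+k\le2d$ rows, and put
\[
f=\max_v\|Ha_v\|-t\max_v\|G''a_v\|.
\]
By \eqref{eq:gordon}, $\E f\ge w-t(\sqrt{2d}+w)\ge w/3$. By \eqref{eq:conc}, $\Var f\le2$. Therefore
\[
\Delta_d\le F_{d+k}(t)\le\P(f\le0)\le18/w^2\le C/d.\qedhere
\]
\end{proof}

\subsection{Accuracy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
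By Jensen's inequality it is enough to treat Procedure \ref{proc:rni}. We may assume $\nu\ge3k$, since otherwise the bound holds with $C=3$. Let $I_j=1\{M_j\le t\}$ and $\bar I=J^{-1}\sum_jI_j$. Almost surely,
\[
|\hat p(t)-(1-\bar I)|\le1/(J+1)\le k/\nu .
\]
It remains to bound the bias and variance of $\bar I$ as an estimator of $F_\nu(t)$.

We have $\E\bar I=F_{\nu-k}(t)$. The squared bias is thus $\Delta_{\nu-k}^2\le\Delta_{\nu-k}$.

For the variance, put $d=\nu-2k$, and write the $d$ residual rows outside blocks 1 and 2 as $(Ga_v)_v$. For $j=1,2$ let
\[
I_j'=1\big\{\|E_v^{(j)}\|\le t\|Ga_v\|\text{ for all }v\big\}.
\]
Then $I_j'\le I_j$ and $\E(I_j-I_j')=\Delta_d$. Given $G$, the variables $I_1'$ and $I_2'$ are independent, each with mean $\Psi_t(G)$. Hence
\[
\E I_1I_2\le\E I_1'I_2'+2\Delta_d=\E\Psi_t(G)^2+2\Delta_d .
\]
Since $\E I_j\ge\E\Psi_t(G)$, Lemma \ref{lem:lip} gives
\[
\operatorname{Cov}(I_1,I_2)\le\Var\Psi_t(G)+2\Delta_d\le kt^2+2\Delta_d .
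\]
The $I_j$ are exchangeable, so $\Var\bar I\le1/(4J)+kt^2+2\Delta_d$. Finally, $J\ge\nu/(2k)$ and $d\ge\nu/3\ge k$, and Lemma \ref{lem:rows} completes the proof.
\end{proof}

\begin{lemma}\label{lem:quant}
Let $u=2\{w+\sqrt k+2\sqrt{\log(1/\alpha)}\}/\sqrt\nu$, and suppose $u\le1/2$. Then $q_\alpha\le u$. If also $w^2>8/(1-\alpha)$, then $q_\alpha\ge w/(3\sqrt\nu)$.
\end{lemma}

\begin{proof}
Take $d=\nu$. The assumption implies $w\le\sqrt\nu/4$ and $\nu\ge16$. By \eqref{eq:gordon}, the $\sqrt2$-Lipschitz function $\max_v\|Ha_v\|-u\min_v\|Ga_v\|$ has mean at most
\[
\sqrt k+w-u\sqrt\nu/2=-2\sqrt{\log(1/\alpha)}.
\]
It is nonnegative whenever $M\ge u$. So \eqref{eq:conc} gives $p(u)\le\alpha$.

For $t=w/(3\sqrt\nu)$, the function $\max_v\|Ha_v\|-t\max_v\|Ga_v\|$ has mean at least $w/2$ and variance at most $2$. So $F_\nu(t)\le8/w^2<1-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
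We may assume $\delta\le1/8$. Lemma \ref{lem:quant}, applied at level $\alpha/2$, then gives $q_{\alpha/2}\le4\delta/\sqrt k$. By Theorem \ref{thm:main} and Lemma \ref{lem:lip} there is $\eta=C\delta$ such that
\begin{equation}\label{eq:eta}
\E\{\hat p(t)-p(t)\}^2\le\eta^2
\quad\text{and}\quad
\Var\P(M\le t\mid E)\le\eta^2
\qquad\text{for all }t\le q_{\alpha/2}.
\end{equation}
Here $E$ denotes the residual array.

If $\hat\alpha>\alpha+s$, then $\hat q<q_{\alpha+s}$, and so $\hat p(q_{\alpha+s})\le\alpha$. By \eqref{eq:eta} this has probability at most $\eta^2/s^2$. If $\hat\alpha<\alpha-s$ with $s\le\alpha/2$, then $\hat p(q_{\alpha-s})>\alpha$, and the same bound applies. For $\alpha/2<s<\alpha$ the bound at $\alpha/2$ gives $4\eta^2/s^2$. For $s\ge\alpha$ the event $\hat\alpha<\alpha-s$ is empty. Thus
\begin{equation}\label{eq:tail}
\P(|\hat\alpha-\alpha|\ge s)\le5\eta^2/s^2\qquad\text{for all }s>0,
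\end{equation}
where the weak inequality follows by taking limits. Integrating gives $\E|\hat\alpha-\alpha|\le C\eta$.

For the second claim, let $P=p(M)$, which is uniform on $(0,1)$. If exactly one of $M>\hat q$ and $M>q_\alpha$ holds, then $|P-\alpha|\le|\hat\alpha-\alpha|$.

Let $\mathcal I$ be either $[0,\alpha/2]$ or a union of two intervals in $[\alpha/2,1]$. By \eqref{eq:eta}, $\P(P\in\mathcal I\mid E)$ has mean $|\mathcal I|$ and standard deviation at most $4\eta$. Since $\hat\alpha$ is a function of $E$, the Cauchy--Schwarz inequality and \eqref{eq:tail} give
\begin{equation}\label{eq:slice}
\P(P\in\mathcal I,\ |\hat\alpha-\alpha|\ge s)\le\frac{5|\mathcal I|\eta^2}{s^2}+\frac{9\eta^2}{s}.
\end{equation}

The event $|P-\alpha|\le\eta$ has probability at most $2\eta$. For $s=2^i\eta$ with $i=0,1,\ldots$, apply \eqref{eq:slice} to
\[
\mathcal I=\{x\in[\alpha/2,1]:s<|x-\alpha|\le2s\}.
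\]
These terms sum to at most $\sum_i19\eta/2^i=38\eta$. The remaining event has $P\le\alpha/2$ and $|\hat\alpha-\alpha|\ge\alpha/2$. Its probability is at most $\alpha/2$, and by \eqref{eq:slice} it is also at most $28\eta^2/\alpha$. The smaller of these two bounds is at most $4\eta$. Adding the three contributions proves the claim.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The upper bound follows from Theorem \ref{thm:oracle} and \eqref{eq:width}. For the lower bound, we take $n_0$ and $V_0$ large in terms of $k$ and $\alpha$. Put
\[
V_1=\min\{V,\lfloor e^{\nu/400}\rfloor\},\qquad L=\log V_1 .
\]
For $1\le\theta\le40$, set all coefficients to zero and let
\[
Y_v=\theta\zeta+e_v,\qquad v\le V_1,
\]
where $\zeta,e_1,\ldots,e_{V_1}$ are independent $\mathcal N(0,I_n)$ vectors. Any further locations are copies of the first. Write $q(\theta)$, $w_\theta$ and $F^\theta$ for the critical value, the width and the distribution function of $M$ in this model. By \eqref{eq:width}, $w_\theta\le2\sqrt L\le\sqrt\nu/10$. So Lemma \ref{lem:quant} applies, and $q(\theta)\le1/2$.

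\emph{Step 1: the critical value varies with $\theta$.}
The expected maximum of $V_1$ independent standard normal variables is at least $\sqrt L$ for large $V_1$. Hence $w_1\ge\sqrt{L/2}$. Also $w_{40}\le1+\sqrt L/20$. For large $V_1$, Lemma \ref{lem:quant} gives
\[
\sqrt\nu\,q(1)\ge0.235\sqrt L,\qquad\sqrt\nu\,q(40)\le0.135\sqrt L .
\]
Divide $[1,40]$ into $\lceil8\sqrt n\rceil\le9\sqrt n$ steps of equal logarithmic length $h\le1/(2\sqrt n)$. For some adjacent pair $\theta$ and $\theta'=\theta e^h$,
\begin{equation}\label{eq:gap}
\sqrt\nu\,\{q(\theta)-q(\theta')\}\ge2s,\qquad s=\tfrac1{180}\sqrt{L/n}.
\end{equation}

\emph{Step 2: the pair cannot be reliably distinguished.}
The data are obtained from $\theta\zeta$ by adding noise whose distribution does not depend on $\theta$. The Kullback--Leibler divergence of the model at $\theta'$ from that at $\theta$ is therefore at most
\[
n(e^{2h}-1-2h)/2\le2nh^2\le1/2 .
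\]
By Pinsker's inequality the total variation distance is at most $1/2$. Let $t_0$ be the midpoint of $q(\theta)$ and $q(\theta')$. Every estimator $\tilde q$ then satisfies
\begin{equation}\label{eq:lecam}
\P_\theta(\tilde q<t_0)+\P_{\theta'}(\tilde q\ge t_0)\ge1/2 .
\end{equation}

\emph{Step 3: an error in the threshold changes the level.}
Consider either model, with distribution function $F$, and let $0<t<t'\le1$. The function $f_t=\max_v(\|Z_v\|-t\|E_v\|)$ is $\sqrt2$-Lipschitz in the underlying standard normal matrices, and $F(t)=\P(f_t\le0)$. Outside the event in \eqref{eq:min}, $f_{t'}\le f_t-(t'-t)\sqrt\nu/2$. The last inequality in \eqref{eq:conc} now gives
\[
F(t')\ge\Phi\big(\Phi^{-1}\{F(t)\}+(t'-t)\sqrt\nu/3\big)-18/\nu .
\]
Apply this to the pair $q(\theta')<t_0$ under $\theta'$, and to the pair $t_0<q(\theta)$ under $\theta$. By \eqref{eq:gap},
\begin{align*}
F^{\theta'}(t_0)&\ge\Phi\big(\Phi^{-1}(1-\alpha)+s/3\big)-18/\nu,\\
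F^{\theta}(t_0)&\le\Phi\big(\Phi^{-1}(1-\alpha+18/\nu)-s/3\big).
\end{align*}
We have $1/(180\sqrt n)\le s\le1$ and $\nu\ge n/2$. For large $n$ the terms $18/\nu$ are thus negligible compared with $s$. So there is $c>0$, depending only on $\alpha$, such that
\[
F^{\theta'}(t_0)\ge1-\alpha+cs,\qquad F^\theta(t_0)\le1-\alpha-cs .
\]
On each of the two events in \eqref{eq:lecam}, the loss $|p_\Sigma(\tilde q)-\alpha|$ in the corresponding model is at least $cs$. One of the two risks is therefore at least $cs/4$. Finally, $s$ is at least a constant multiple of $\min\{1,\sqrt{\log V/n}\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pbj}]
We first bound the PBJ critical value for every data set. Let $U=S/\|S\|$ and let $e$ be a unit vector. The density of $U^Te$ is at most $\sqrt{\nu/(2\pi)}\,(1-x^2)^{(\nu-3)/2}$. Inserting the factor $|x|/\sqrt b$ and integrating gives, for $\nu\ge5$,
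\[
\P\{(U^Te)^2>b\}\le\frac{(1-b)^{(\nu-1)/2}}{\sqrt{\nu b}}.
\]
Put $L=\log V$ and $\ell=\min(L,\nu)$, and define
\[
y=L-\tfrac12\log\ell+\log(3/\alpha),\qquad z=\frac{2y}{\nu-1},\qquad b=1-e^{-z}.
\]
Then $y/L\to1$ and eventually $\nu b\ge\ell/2$, so that $V\,\P\{(U^Te)^2>b\}\le\alpha/2$. With $A=2/\sqrt\alpha$, Chebyshev's inequality gives $\P(\|S\|^2>\nu+A\sqrt\nu)\le\alpha/2$. Hence \eqref{eq:pbj} exceeds
\[
x=(\nu+A\sqrt\nu)\,b
\]
with conditional probability at most $\alpha$. The PBJ therefore rejects wherever the transformed statistic exceeds $x$.

Since $1-e^{-z}\le z-\min(z,z^2)/3$,
\[
x\le2y+O(y/\sqrt\nu)-\tfrac23\min(y,\,2y^2/\nu).
\]
Because $y/\sqrt\nu\to\infty$, it follows that $2y-x\to\infty$. Also $x=O(\ell)$. The transformed statistics are independent $\chi_1^2$ variables, and for constants $c,c'>0$,
\[
V\,\P(\chi_1^2>x)\ge\frac{c\,e^{L-x/2}}{\sqrt{1+x}}\ge c'e^{y-x/2}\to\infty .
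\]
At least one of them therefore exceeds $x$ with probability tending to one.
\end{proof}

\end{document}
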